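\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CZF}{\mathbf{CZF}}
\newcommand{\nil}{\langle\,\rangle}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\down}{{\downarrow}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\BCov}{\mathrm{BCov}}
\DeclareMathOperator{\ran}{ran}

\title{Derived rules for predicative set theory: \\ forcing with sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give an elementary proof of van den Berg and Moerdijk's derived Fan, Bar
Induction and Continuity Rules for constructive set theory. All three are read
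off from one statement about forcing with finite and infinite sequences, and the
soundness of this forcing is verified directly from the axioms.
\end{abstract}

\section{Introduction}

The subject of this note is three closure properties of Aczel's set theory $\CZF$
and its extensions. Let $A$ be $2=\{0,1\}$ or $\N$. A property $\varphi$ of finite
sequences of elements of $A$ is called
\begin{itemize}
\item[-] a \emph{bar}, if every infinite sequence has an initial segment
satisfying $\varphi$,
\item[-] \emph{monotone}, if it passes from a sequence to its finite extensions,
\item[-] \emph{inductive}, if it holds of $u$ whenever it holds of all the one-step
extensions $u*a$.
\end{itemize}
According to the Fan Theorem, a monotone bar over $2$ holds of all sequences of
some fixed length. According to Bar Induction, a monotone inductive bar over $\N$
holds of the empty sequence. Neither principle is provable in $\CZF$ (see
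\cite{FH}), and nor is the continuity of all functions $\N^\N\to\N^\N$. Van den Berg
and Moerdijk \cite{BM} showed that all three are valid as rules: if the hypotheses
are provable, then so is the conclusion. They obtained the Fan Rule for $\CZF$, and
the other two for any extension $\CZF^+$ which proves set compactness and is stable
under sheaves. We prove the same three statements, for the same theories and for
arbitrary formulas.

The only earlier proof known to us is that of \cite{BM}.\footnote{For other systems
such rules have a longer history: see Beeson \cite{Beeson} for forcing and
realizability, and Hayashi \cite{Hayashi} and Grayson \cite{Grayson83,Grayson84}
for sheaves. Escard\'o \cite{Escardo} and Kawai \cite{Kawai} give elementary
arguments for G\"odel's system T and for arithmetic in finite types. These proceed
by induction on terms and do not apply to set theory as they stand.}
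It takes sheaves over Joyal's double of a formal space (see
\cite[Section 15.4]{TvD}), applies the hypothesis to a generic point, and returns
to truth at the isolated points. We keep this idea, and our forcing describes the
same model. The proof is simplified in three respects.

First, the formulas occurring in the rules are never analysed inside the model. We
extract a single natural number from the model and evaluate the whole formula at
the isolated points. This gives a rule of local continuity (Theorem~\ref{main}), of
the kind proved in \cite{Grayson84} for higher-order arithmetic, and the three rules
follow from it with no further forcing. So we need neither the sheaves of finite
and infinite sequences and their pure elements, nor the separate argument for
continuity by means of morphisms of formal spaces.

Secondly, no locale theory has to be developed. The doubles of Cantor space and
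Baire space are both given by one inductive clause on the set of finite and infinite
sequences.

Thirdly, the soundness theorem is proved here in full. In \cite{BM} it is imported
from algebraic set theory \cite{BM3}, where the model is built by sheafification,
W-types and an extensional collapse, or from Gambino's work on Heyting-valued
models \cite{Gambino}, to which the result is originally due. We use names in the
style of Shoenfield \cite{Shoenfield} and, following Friedman \cite{Friedman} and
Aczel \cite{Aczel78}, define equality from a non-extensional membership relation.
The laws of equality then become a matter of pure logic, and one argument serves for
both collection axioms. Apart from the basic facts in Section 2, the proof is
self-contained.

An appendix, on which nothing else depends, shows that the same argument gives the
Continuity Rule for $\CZF$ itself.

\section{Constructive set theory}

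Our reference for $\CZF$ is \cite{AR}.

\subsection{The axioms}

$\CZF$ is the intuitionistic theory with the axioms of Extensionality, Empty Set,
Pairing, Union, Set Induction, Bounded Separation and Infinity (some inhabited set
$a$ satisfies $\forall x\in a\,\exists y\in a\;x\in y$), together with:
\begin{description}
\item[Strong Collection:]
$\forall x\in a\,\exists y\,\psi\to\exists d\,\B(x\in a,y\in d)\,\psi$.
\item[Subset Collection:]
$\exists c\,\forall z\,\big(\forall x\in a\,\exists y\in b\,\psi\to
\exists d\in c\,\B(x\in a,y\in d)\,\psi\big)$.
\end{description}
Here $\B(x\in a,y\in d)\,\psi$ stands for
$\forall x\in a\,\exists y\in d\,\psi\land\forall y\in d\,\exists x\in a\,\psi$.
These axioms imply Replacement and the existence of $\N$ and of function sets.
Subset Collection may be applied to a set of domains at once:

\begin{lemm}\label{uniform}
For all sets $\mathcal X$ and $Y$ and every formula $\theta(x,y,z)$ there is a set
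$F$ of subsets of $Y$ such that, for all $X\in\mathcal X$ and all $z$,
\[ \forall x\in X\,\exists y\in Y\,\theta\ \to\
   \exists d\in F\,\B(x\in X,y\in d)\,\theta. \]
\end{lemm}
\begin{proof}
For each $X\in\mathcal X$, Subset Collection for the formula $y\in Y\land\theta$
provides a set $c$. Collect such sets $c$, take their union, and keep those of its
elements which are subsets of $Y$.
\end{proof}

\subsection{Inductive definitions}

Let $\Phi$ be a class of pairs $(X,a)$, read as rules with a set $X$ of premises and
conclusion $a$. In $\CZF$, every class $U$ is contained in a least class $I(\Phi,U)$
closed under these rules \cite{AR}. \emph{Set compactness} (see
\cite[Section 2]{BMamc}) is the assertion that, for a set $\Phi$ of rules on a set
$S$,
\begin{enumerate}
\item[(a)] $I(\Phi,U)$ is a set for every subset $U$ of $S$, and
\item[(b)] there is a set $K$ of subsets of $S$ such that, whenever $U$ is a subset
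of $S$ and $a\in I(\Phi,U)$, we have $a\in I(\Phi,V)$ for some $V\in K$ with
$V\subseteq U$.
\end{enumerate}
(Only (b) is displayed in \cite{BM}, but (a) is implicit in its use there to obtain
presentations. That is also the only use we make of it, in Lemma~\ref{pres}.)

As in \cite{BM}, $\CZF^+$ is any extension of $\CZF$ which proves set compactness
and is \emph{stable under sheaves}. The latter means that the theory proves each of
its axioms to hold in the sheaf model, or equivalently the Heyting-valued model,
over any presentable formal space.

\section{Sequences and covers}

From now on, either $A=2$ and $T=\CZF$, or $A=\N$ and $T=\CZF^+$. We reason in $T$;
statements about classes or formulas are schemes.

A \emph{condition} is a finite or infinite sequence of elements of $A$, regarded as
a set of pairs $(n,a)$. The conditions form a set $\PP$. We use $p,q,r$ for
arbitrary conditions, $u,v$ for finite ones and $\alpha,\beta$ for infinite ones,
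and we write $q\le p$ if $q$ extends $p$. Thus the empty sequence $\nil$ is the top
element, each $\alpha$ is minimal, and below every condition there is some $\alpha$
(pad with zeros). A \emph{sieve} is a downwards closed subclass of $\PP$. Examples
are $\down p=\{q:q\le p\}$ and the set $L_n$ of conditions which are infinite or
have length at least $n$. For $n\ge|u|$, let $u[n]$ be the set of extensions of $u$
of length $n$.

\begin{defi}
A class $S\subseteq\PP$ is \emph{inductive} if it contains $u$ whenever it contains
$u*a$ for all $a\in A$. The least inductive class containing $S$ is written
$\overline S$. We say that $S$ \emph{covers} $p$ if $p\in\overline S$, and that $S$
is \emph{closed} if $\overline S=S$.
\end{defi}

\begin{lemm}\label{covers}
Let $S$ and $R$ be sieves.
\begin{enumerate}
\item[(1)] $\overline S$ is a sieve, and $\overline S\cap R\subseteq\overline{S\cap R}$.
\item[(2)] If $S$ covers $\alpha$, then $\alpha\in S$.
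\item[(3)] $L_n\cap\down p$ covers $p$.
\item[(4)] If $S$ covers $u$, then every $\alpha\le u$ has a finite initial segment
in $S$.
\end{enumerate}
\end{lemm}
\begin{proof}
Each of the classes
\begin{gather*}
\{p:\down p\subseteq\overline S\},\qquad
\{p:p\in R\to p\in\overline{S\cap R}\},\qquad
\{p:p\text{ is finite or }p\in S\},\\
\{p:p\text{ is infinite, or every }\alpha\le p
     \text{ has a finite initial segment in }S\}
\end{gather*}
contains $S$ and is inductive, and therefore contains $\overline S$. This proves
(1), (2) and (4). From $L_0=\PP$ and $L_n\subseteq\overline{L_{n+1}}$ we get
$\overline{L_n}=\PP$, so (3) follows from (1).
\end{proof}

\begin{lemm}[Presentation]\label{pres}
There is a family of sets $\BCov(p)$ such that a sieve $S$ covers $p$ if and only if
$V\subseteq S$ for some $V\in\BCov(p)$. In particular, if the sieve $S$ is a set,
then so is $\overline S$. For $A=2$ one may take $\BCov(u)=\{u[n]:n\ge|u|\}$.
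\end{lemm}
\begin{proof}
Let $A=2$. By Lemma~\ref{covers}(2) we can put $\BCov(\alpha)=\{\{\alpha\}\}$. If
$u[n]\subseteq S$, then $S$ covers $u$ by Lemma~\ref{covers}(3). The converse is
proved by induction on $u\in\overline S$: if $u\in S$, take $n=|u|$; and if $n_0$
and $n_1$ work for $u*0$ and $u*1$, their maximum works for $u$.

Let $A=\N$. Take $K$ as in (b) for the rules defining $\overline S$, and put
$\BCov(p)=\{V\in K:p\in\overline V\}$, which is a set by (a) and Replacement. In
view of (b), it remains to see that if a class $S$ covers $p$, then so does some
subset of $S$. This holds by induction: for $p\in S$ take $\{p\}$, and for the
inductive step collect subsets covering the $u*a$ and take their union.
\end{proof}

\section{The forcing model}

In this section we define forcing over $\PP$ and establish the three facts that we
need: it is sound for $T$, it reduces to truth at infinite conditions, and it has a
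generic sequence.

\subsection{Names and truth values}

The class of \emph{names} is generated by one rule: a set of pairs $(p,x)$, with $p$
a condition and $x$ a name, is a name. We write $\ran a$ for the set of second
components of elements of $a$. Every set $x$ has a canonical name
$\check x=\{(\nil,\check y):y\in x\}$.

Consider formulas in two binary relation symbols $\varepsilon$ and $=$, with
variables ranging over names. To each we assign a closed sieve $\val\psi$, as
follows (the clause for $=$ comes below):
\begin{align*}
\val{x\eps a}&=\overline{\textstyle\bigcup\{\down q:(q,x)\in a\}}, &
\val\bot&=\overline\emptyset,\\
\val{\psi\land\chi}&=\val\psi\cap\val\chi, &
\val{\psi\lor\chi}&=\overline{\val\psi\cup\val\chi},\\
\val{\forall x\,\psi}&=\textstyle\bigcap_x\val{\psi(x)}, &
\val{\exists x\,\psi}&=\overline{\textstyle\bigcup_x\val{\psi(x)}},\\
\val{\psi\to\chi}&=\{p:\down p\cap\val\psi\subseteq\val\chi\}.
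\end{align*}
We write $p\Vdash\psi$ for $p\in\val\psi$, and call $\psi$ \emph{forced} if
$\nil\Vdash\psi$. The last clause defines the largest sieve $S$ with
$S\cap\val\psi\subseteq\val\chi$. By Lemma~\ref{covers}(1), $\overline S$ has the
same property, so $S$ is indeed closed. The clauses are thus the Heyting operations
on closed sieves, and the forced formulas are closed under intuitionistic predicate
logic (so far without the laws of equality). Lemma~\ref{covers}(1) also allows us to
drop the closure in $\val{x\eps a}$ when computing restricted quantifiers:
\begin{align}
p\Vdash\forall x\eps a\,\psi
 &\iff r\Vdash\psi(x)\text{ whenever }(q,x)\in a\text{ and }r\le p,q,
 \label{all}\\
p\Vdash\exists x\eps a\,\psi
 &\iff \textstyle\bigcup_{(q,x)\in a}\big(\down q\cap\val{\psi(x)}\big)
 \text{ covers }p. \label{ex}
\end{align}
These involve $\val{\psi(x)}$ only for $x\in\ran a$, and by Lemma~\ref{pres} and
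Replacement they turn truth values which are sets into sets. So we may define sets
$\val{a=b}$ by the recursion
\begin{equation}\label{eq}
\val{a=b}=\val{\B(x\eps a,y\eps b)\;x=y}.
\end{equation}
(As usual, the graph of this operation is an inductively defined class, which is
total and single-valued by induction on $a$.) Finally, we interpret the language of
set theory by reading $x\in a$ as $\exists y\eps a\;x=y$.

\subsection{Soundness}

\begin{theo}\label{sound}
Every theorem of $T$ is forced.
\end{theo}
\begin{proof}
\emph{Equality, Extensionality and Set Induction.} A condition which forces
$\forall a\,(\forall x\eps a\,\psi(x)\to\psi(a))$ forces each $\psi(a)$, by
\eqref{all} and induction on the name $a$. So $\varepsilon$-induction is forced, and
the rest is logic. By $\varepsilon$-induction and \eqref{eq}, the relation $=$ is
reflexive, symmetric and transitive. By \eqref{eq} again it is respected by $\in$,
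and hence by all formulas of set theory. In front of such formulas,
$\forall x\in a$ and $\exists x\in a$ are therefore equivalent to $\forall x\eps a$
and $\exists x\eps a$. This turns \eqref{eq} into Extensionality and
$\varepsilon$-induction into Set Induction. It also shows that $\val\theta$ is a set
for every bounded formula $\theta$.

\emph{Empty Set, Pairing and Infinity.} By \eqref{all} and \eqref{ex}, these are
witnessed by $\emptyset$, by $\{(\nil,a),(\nil,b)\}$ and by $\check\N$.

\emph{Bounded Separation and Union.} For a bounded formula $\theta$ and a set $X$ of
names, put $c=\{(p,x)\in\PP\times X:p\Vdash\theta(x)\}$. Then
$\forall x\eps c\,\theta(x)$ is forced, and so is $\theta(x)\to x\eps c$ for each
$x\in X$. For Separation, take $X=\ran a$ and let $\theta$ be
$x\in a\land\psi(x)$. For Union, take $X=\bigcup_{y\in\ran a}\ran y$ and let
$\theta$ be $\exists y\in a\;x\in y$.

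\emph{Strong Collection.} Suppose $p\Vdash\forall x\eps a\,\exists y\,\psi(x,y)$,
and put
\[ D_p=\{(q,x)\in\down p\times\ran a: q\Vdash x\eps a\}. \]
Call a name $e$ a \emph{witness} for $(q,x)$ if
\begin{enumerate}
\item[(i)] $q\Vdash\exists y\eps e\,\psi(x,y)$, and
\item[(ii)] $r\Vdash x\eps a\land\psi(x,y)$ for all $(r,y)\in e$.
\end{enumerate}
If $(q,x)\in D_p$, then $q\Vdash\exists y\,(x\eps a\land\psi(x,y))$, so there is a
$V\in\BCov(q)$ such that
\begin{equation}\label{collect}
\forall r\in V\ \exists y\ \ r\Vdash x\eps a\land\psi(x,y).
\end{equation}
Collecting such pairs $(r,y)$, we obtain a name $e$ satisfying (ii). It satisfies
(i) as well, since every $r\in V$ forces $\exists y\eps e\,\psi(x,y)$. Now collect a
second time, to obtain a set $E$ with
\[ \B\big((q,x)\in D_p,\ e\in E\big)\ \text{$e$ is a witness for $(q,x)$}. \]
For $d=\bigcup E$ we have $p\Vdash\B(x\eps a,y\eps d)\,\psi$: by \eqref{all}, the
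first half follows from (i) and the second from (ii).

\emph{Subset Collection.} Fix names $a$ and $b$, and run the same argument for any
$p$ and $z$ with $p\Vdash\forall x\eps a\,\exists y\eps b\,\psi(x,y,z)$. By
\eqref{ex}, the names $y$ in \eqref{collect} may now be taken in $\ran b$. So
Lemma~\ref{uniform} can replace both uses of Strong Collection. Applied with
$\mathcal X=\bigcup_q\BCov(q)$, $Y=\PP\times\ran b$ and parameter $(x,z)$, it gives
a set $F$ of names in which the witnesses $e$ can be found. Applied with
$\mathcal X=\{D_p:p\in\PP\}$, $Y=F$ and parameter $z$, it gives a set $G$ of subsets
of $F$ in which $E$ can be found. Neither $F$ nor $G$ depends on $p$ or $z$, so the
name $c=\{(\nil,\bigcup E):E\in G\}$ is as required.

\emph{The remaining axioms of $\CZF^+$.} These are forced by the assumption of
stability. Indeed, Lemmas~\ref{covers}(1) and~\ref{pres} say that $\PP$ with its
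covers is a presentable formal space, and what we have defined is the Heyting-valued
model over this space. (In the notation of \cite{Gambino}, a name $a$ is written as
the function $x\mapsto\val{x\eps a}$ on $\ran a$. See also \cite[Section 5]{BM3}.)
\end{proof}

\subsection{Truth and the generic sequence}

The \emph{value} of a name $a$ at an infinite sequence $\alpha$ is defined
recursively by
\[ a^\alpha=\{x^\alpha:(p,x)\in a,\ \alpha\le p\}. \]
By set induction, $\check x^\alpha=x$. Consequently the name
\[ \pi=\{(p,\check z):p\in\PP,\ z\in p\} \]
has the value $\pi^\alpha=\alpha$.

\begin{lemm}\label{truth}
For every formula $\psi$ of set theory, $\alpha\Vdash\psi(a_1,\dots,a_m)$ if and
only if $\psi(a_1^\alpha,\dots,a_m^\alpha)$.
\end{lemm}
\begin{proof}
By the minimality of $\alpha$ and Lemma~\ref{covers}(2), forcing at $\alpha$
commutes with all connectives and quantifiers, and $\alpha\Vdash x\eps a$ means that
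$(p,x)\in a$ for some $p\ge\alpha$. Hence \eqref{eq} shows, by induction on $a$,
that $\alpha\Vdash a=b$ if and only if $a^\alpha=b^\alpha$. The case of $\in$
follows. Since every set is the value of a name, so does the general case.
\end{proof}

\begin{lemm}\label{generic}
It is forced that $\check\N$ is the set of natural numbers and that $\pi\in A^\N$.
\end{lemm}
\begin{proof}
The name $\check0$ is empty, and the canonical name
$\check n\cup\{(\nil,\check n)\}$ of $n+1$ is forced to be the successor of
$\check n$. So it is forced that the elements of $\check\N$ are precisely $0$ and
the successors of elements of $\check\N$. By set induction this characterises the
natural numbers. In the same way $\check A$ is forced to be $A$. From the
verification of Pairing we see that the canonical name of $(n,a)$ is forced to be
the ordered pair of $\check n$ and $\check a$. Hence $\pi$ is forced to be a
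relation from $\N$ to $A$.

This relation is total, because each $p\in L_{n+1}$ forces
$(\check n,\check a)\in\pi$ for $a=p(n)$, and $L_{n+1}$ covers $\nil$. For
single-valuedness it suffices, by \eqref{all}, to consider a condition $r$ which
contains $(n,a)$ and $(m,b)$ and forces $\check n=\check m$. Lemma~\ref{truth},
applied to some $\alpha\le r$, gives $n=m$. Since $r$ is a function, $a=b$.
\end{proof}

\section{Main results}

The model is used once, in the following theorem. The three derived rules are
deduced from its statement.

\begin{theo}\label{main}
If $T\vdash(\forall k\in\N)\,(\forall\alpha\in A^\N)\,(\exists n\in\N)\,
\psi(k,\alpha,n)$, then $T$ proves that for every $k\in\N$ the sieve
\[ S_k=\{p\in\PP:(\exists n\in\N)\,(\forall\alpha\le p)\,\psi(k,\alpha,n)\} \]
covers $\nil$.
\end{theo}
\begin{proof}
By Theorem~\ref{sound} and Lemma~\ref{generic}, the formula
$\exists n\eps\check\N\,\psi(\check k,\pi,n)$ is forced. By \eqref{ex}, $\nil$ is
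covered by the conditions $p$ which force $\psi(\check k,\pi,\check n)$ for some
$n\in\N$. Every $\alpha$ below such a $p$ forces the same formula, so
$\psi(k,\alpha,n)$ holds by Lemma~\ref{truth}. Thus $p\in S_k$.
\end{proof}

\begin{coro}\label{bars}
If $T$ proves that $\varphi$ is a bar, then $T$ proves that the sieve
$R_\varphi=\{p\in\PP:(\exists u\ge p)\,\varphi(u)\}$ covers $\nil$.
\end{coro}
\begin{proof}
Apply the theorem to the formula $\varphi(\alpha|n)$, where $\alpha|n$ is the
initial segment of length $n$. Let $p\in S_0$, with corresponding number $n$. If
$q\in L_n\cap\down p$, take some $\alpha\le q$; then $q|n=\alpha|n$ satisfies
$\varphi$, so $q\in R_\varphi$. By Lemma~\ref{covers}(3), $R_\varphi$ covers $p$.
Therefore $\nil\in\overline{S_0}\subseteq\overline{R_\varphi}$.
\end{proof}

Note that for monotone $\varphi$ all finite elements of $R_\varphi$ satisfy
$\varphi$.

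\begin{theo}[Derived Fan Rule]
If $\CZF$ proves that the formula $\varphi$ defines a monotone bar on $2^{<\N}$,
then $\CZF\vdash(\exists n\in\N)\,(\forall v\in\nil[n])\,\varphi(v)$.
\end{theo}
\begin{proof}
By Corollary~\ref{bars} and Lemma~\ref{pres}, $\nil[n]\subseteq R_\varphi$ for some
$n$.
\end{proof}

\begin{theo}[Derived Bar Induction Rule]
If $\CZF^+$ proves that the formula $\varphi$ defines a monotone inductive bar on
$\N^{<\N}$, then $\CZF^+\vdash\varphi(\nil)$.
\end{theo}
\begin{proof}
The conditions which are infinite or satisfy $\varphi$ form an inductive class
containing $R_\varphi$. By Corollary~\ref{bars}, this class contains $\nil$.
\end{proof}

\begin{theo}[Derived Continuity Rule]\label{cont}
If $\CZF^+\vdash(\forall\alpha\in\N^\N)\,(\exists!\beta\in\N^\N)\,
\varphi(\alpha,\beta)$, then $\CZF^+$ proves that there is a continuous
$f:\N^\N\to\N^\N$ with $\varphi(\alpha,f(\alpha))$ for all $\alpha$.
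\end{theo}
\begin{proof}
The function $f$ exists by Replacement. Apply Theorem~\ref{main} to the formula
$(\exists\beta\in\N^\N)\,(\varphi(\alpha,\beta)\land\beta(k)=n)$. It shows that, for
each $k$, the conditions below which $\alpha\mapsto f(\alpha)(k)$ is constant cover
$\nil$. By Lemma~\ref{covers}(4), every infinite sequence has a finite initial
segment of this kind. So $f$ is continuous.
\end{proof}

\begin{rema}
The formulas in these theorems may contain further free variables $z$: substitute
$\check z$ for them in the proof of Theorem~\ref{main}. Also, all we have used about
the extension $T$ of $\CZF$ is that it proves Lemma~\ref{pres} and proves each of
its axioms to be forced. The argument therefore applies equally to the theories with
choice principles for which these two properties are established in \cite{BM}.
\end{rema}

\appendix

\section{The Continuity Rule without set compactness}

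For continuity alone one can use pointwise bars, as in Beth's semantics, in place of
inductive covers. These have a presentation in $\CZF$, by a known use of Subset
Collection (compare \cite{Aczel06}).

\begin{theo}
Theorem~\ref{cont} holds with $\CZF$ in place of $\CZF^+$.
\end{theo}
\begin{proof}
Let $A=\N$ and $T=\CZF$. Say that $S$ \emph{bars} $p$ if every $\alpha\le p$ has a
finite initial segment in $S$, and for sieves $S$ redefine
\[ \overline S=S\cup\{p:S\text{ bars }p\}. \]
Section 4 and the proofs of Theorems~\ref{main} and~\ref{cont} use only that this is
a closure operator on sieves satisfying Lemmas~\ref{covers} and~\ref{pres}, so it
suffices to check these properties.

Clearly $\overline S$ is a sieve. It contains $\alpha$ if and only if $\alpha\in S$,
and it contains $u$ if and only if $S$ bars $u$. This gives parts (2), (3) and (4)
of Lemma~\ref{covers}. It also shows that a sequence with a finite initial segment
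in $\overline S$ has one in $S$, whence idempotence. For the inclusion in (1), only
finite $u\in\overline S\cap R$ need attention. Any $\alpha\le u$ has an initial
segment $v\in S$, and the longer of $u$ and $v$ lies in $S\cap R$.

For Lemma~\ref{pres}, apply Lemma~\ref{uniform} to the domains
$\{\alpha:\alpha\le u\}$, the set $Y=\N^{<\N}$ and the formula
$\alpha\le v\land v\in z$. This gives a set $F$ such that every set $z$ barring $u$
has a subset in $F$ barring $u$. The same then holds for classes barring $u$, by
Strong Collection. So we can put $\BCov(u)=\{V\in F:V\text{ bars }u\}$ and
$\BCov(\alpha)=\{\{\alpha\}\}$.
\end{proof}

\end{document}
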